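\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\silt}{\mathsf{silt}}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\proj}{\mathsf{proj}\,}
\newcommand{\Fac}{\mathsf{Fac}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lk}{lk}

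\title[Silting intervals and Gal's conjecture]{Silting intervals and Gal's conjecture for $\tau$-tilting finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $g$-fan of a $\tau$-tilting finite algebra over any field is obtained from the fan of coordinate orthants by repeatedly inserting the sum of two adjacent ray generators. The proof cuts the poset of two-term silting objects into smaller and smaller intervals. At each stage it works with a bimodule problem, which describes the extriangulated categories that silting interval reduction attaches to these intervals.

It follows that Gal's conjecture and the stronger conjecture of Nevo and Petersen hold for the $\tau$-tilting complexes of all $\tau$-tilting finite algebras. We also show that the $\gamma$-vector does not increase on passing to a factor algebra, and that the toric variety of the $g$-fan is an iterated blow-up of $(\mathbb{P}^1)^n$ along centres of codimension two.

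Finally, we deduce $\gamma$-positivity for finite mutation intervals in Hom-finite Krull-Schmidt extriangulated categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Silting objects go back to Keller and Vossieck \cite{KV}, and their mutation theory is due to Aihara and Iyama \cite{AI}. For a finite dimensional algebra $A$ with $n$ simple modules, the two-term silting complexes correspond to the support $\tau$-tilting modules \cite{AIR}. They are the facets of a simplicial complex $\Delta(A)$, the \emph{$\tau$-tilting complex}, which is realized by $g$-vectors as a fan $\Sigma(A)$. If $A$ is $\tau$-tilting finite, then $\Delta(A)$ is a flag sphere of dimension $n-1$ \cite{DIJ}. Cluster complexes of finite type and Coxeter complexes of Weyl groups are examples. The sphere $\Delta(A)$ is polytopal \cite{Fei}. Its $h$-vector counts semibricks, and is symmetric and unimodal \cite{AHIKM1}.

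More than unimodality is expected of a flag sphere. Write its $h$-polynomial as
\[h(t)=\sum_{0\le i\le n/2}\gamma_i\,t^i(1+t)^{n-2i}.\]
Gal \cite{Gal} conjectured that all $\gamma_i$ are nonnegative. Nevo and Petersen \cite{NePe} conjectured that $(\gamma_i)$ is even the $f$-vector of a flag complex. Postnikov, Reiner and Williams \cite{PRW} conjectured that $\gamma$ does not decrease under flag geometric subdivision. Gal's conjecture holds for $n\le 5$ (\cite{DO}, \cite{Gal}), for barycentric subdivisions of polytopes \cite{Karu}, and for Coxeter complexes (see \cite{Stem}). It also holds for spheres obtained from the boundary of a cross-polytope by edge subdivisions, whose duals are called $2$-truncated cubes \cite{BV}. Such descriptions have been found family by family, for instance for flag nestohedra \cite{Vol}, associahedra of type $D$ \cite{Gor} and non-kissing complexes of grids \cite{McC}. For $g$-fans of rank two, edge subdivisions appear in \cite{AHIKM2}. For even $n$, the inequality $\gamma_{n/2}\ge0$ is known for locally convex projective rational fans \cite{LR}. To our knowledge, none of the three conjectures has been established for the class of all $\tau$-tilting complexes. We prove them for this class, the third one for the subdivisions that come from factor algebras.

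A related construction is the silting interval reduction of Pan and Zhu \cite{PZ}, which builds on \cite{NP} and \cite{AT}. It identifies an interval $[M,N]$ of silting objects with the whole silting poset of the extriangulated category ${}^{\bot}M\cap N^{\bot}$. Unlike $\tau$-tilting reduction \cite{Jasso}, it does not lower the rank, and it applies to intervals that are not faces of $\Delta(A)$. Our proof cuts the silting poset into intervals, and the category of each piece is of this form.

We now describe the contents. Section \ref{sec2} collects the known results that we use. In Section \ref{sec3} we introduce \emph{charts}. A chart is a complete fan together with a single bimodule problem that describes one subcategory $\C_\sigma$ of the two-term category $\C$ for each cone $\sigma$.

\begin{prop}{\rm (Proposition \ref{partition})}
Given a chart, the categories $\C_\sigma$ of the maximal cones are the reductions of silting intervals, and these intervals partition $\silt\,\C$.
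\end{prop}

In Section \ref{section4} we refine charts until every interval is a point. This gives the main theorem.

\begin{thm}{\rm (Theorem \ref{main})}
Let $A$ be $\tau$-tilting finite and let $I\subseteq\rad A$ be an ideal. Then $\Sigma(A)$ is obtained from $\Sigma(A/I)$ by finitely many edge subdivisions. In particular, $\Sigma(A)$ is obtained in this way from the fan of coordinate orthants.
\end{thm}

The refinement step is adapted from the reduction algorithm for matrix problems of Kleiner and Roiter \cite{KR}, in the form given by Crawley-Boevey \cite{CB}. Two changes make it useful here. We keep only the rigid objects, so that a step of the algorithm becomes a subdivision of a cone. We also use one bimodule for all cones at once, so that the subdivisions of neighbouring cones agree.

In Section \ref{sec5} we turn to $\gamma$-vectors. Part (2) of the next result combines Theorem \ref{main} with a theorem of Aisbett and Volodin \cite{AV}.

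\begin{thm}{\rm (Theorem \ref{gamma})}
Let $A$ be a $\tau$-tilting finite algebra over a field.

{\rm(1)} The $\gamma$-vector of $\Delta(A)$ is nonnegative.

{\rm(2)} It is the $f$-vector of a flag simplicial complex.

{\rm(3)} $\gamma_i(\Delta(A/I))\le\gamma_i(\Delta(A))$ for every proper ideal $I$ and every $i$.
\end{thm}

Section \ref{sec6} extends (1) and (2) to finite mutation intervals in extriangulated categories and lists some examples.

\section{Preliminaries}\label{sec2}

Let $k$ be a field and $A$ a basic finite dimensional $k$-algebra with $n\ge1$ simple modules. We write $\NN=\{0,1,2,\dots\}$. A \emph{two-term complex} is a complex $X=(d_X\colon X_1\to X_0)$ of finitely generated projective modules in degrees $-1$ and $0$. It is \emph{minimal} if $d_X$ is a radical map. Two-term complexes form an extension closed subcategory $\C$ of $K^b(\proj A)$. It is a $0$-Auslander extriangulated category \cite{GNP} with $\E(X,Y)=\Hom(X,Y[1])$ and with injectives $\I=\add A[1]$. Put
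\[X^{\bot}=\{Y\in\C\mid\E(X,Y)=0\},\qquad {}^{\bot}X=\{Y\in\C\mid\E(Y,X)=0\}.\]
We write $\X*\Y$ for the objects $E$ that fit in a triangle $X\to E\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$.

An object $X\in\C$ is \emph{presilting} if $\E(X,X)=0$. It then has at most $n$ non-isomorphic indecomposable summands, and it is \emph{silting} if it has exactly $n$. The set $\silt\,\C$ of basic silting objects up to isomorphism is ordered by $M\le N$ if $\E(N,M)=0$. The algebra $A$ is \emph{$\tau$-tilting finite} if this set is finite.

\begin{thm}\cite[Theorem 3.4]{PZ}\label{PZ}
For $M\le N$ in $\silt\,\C$, we have
\[\silt\,[M,N]=\{T\in\silt\,\C\mid T\in{}^{\bot}M\cap N^{\bot}\}=\silt({}^{\bot}M\cap N^{\bot}),\]
where the last term is the silting poset of the extriangulated category ${}^{\bot}M\cap N^{\bot}$.
\end{thm}

By a \emph{regular fan} we mean a finite simplicial complex $\Delta$ together with vectors $g_v\in\mathbb{Z}^n$, one for each vertex, such that the vectors of each simplex $\sigma$ are part of a $\mathbb{Z}$-basis, and the cones $\cone(\sigma)=\sum_{v\in\sigma}\mathbb{R}_{\ge0}g_v$ are distinct and form a fan. It is \emph{complete} if its cones cover $\mathbb{R}^n$. The \emph{edge subdivision} of $\Delta$ at an edge $\{a,b\}$ has one new vertex $u$. Each simplex $\{a,b\}\cup\rho$ is replaced by $\{a,u\}\cup\rho$, $\{u,b\}\cup\rho$ and their faces. For a fan we put $g_u=g_a+g_b$. This preserves regularity and completeness.

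The \emph{$g$-vector} of $X\in\C$ is $g(X)=[X_0]-[X_1]\in K_0(\proj A)=\mathbb{Z}^n$. The vertices of $\Delta(A)$ are the indecomposable presilting objects. Its simplices are the sets of vertices whose direct sum is presilting. The following facts can be found in \cite{AI}, \cite{AIR}, \cite{DIJ} and \cite{AHIKM1}.

\begin{lem}\label{facts}
{\rm(1)} Two presilting objects of $\C$ with the same $g$-vector are isomorphic.

{\rm(2)} If $T\in\C$ is silting, then $T^{\bot}=\{Y\in\C\mid H^0Y\in\Fac H^0T\}$, and each $Q\in\I$ fits in a triangle $T''\to T'\to Q\to T''[1]$ with $T',T''\in\add T$.

{\rm(3)} Let $A$ be $\tau$-tilting finite. Then $\Delta(A)$ with the $g$-vectors is a complete regular fan $\Sigma(A)$. Every torsion class of finitely generated $A$-modules is $\Fac H^0N$ for some $N\in\silt\,\C$. The algebra $A^{\rm op}$ and all factor algebras of $A$ are $\tau$-tilting finite.
\end{lem}

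We also need representations of a bimodule (see \cite{DR}, \cite{Ringel}). Let $D_a$ and $D_b$ be finite dimensional division $k$-algebras, and let $S\ne0$ be a finite dimensional $D_b$-$D_a$-bimodule on which $k$ acts centrally. A \emph{representation} of dimension vector $x=(x_a,x_b)$ is a matrix $s\in S^{x_b\times x_a}$. These are the modules over a hereditary algebra with two simple modules. If $s$ and $s'$ have dimension vectors $x$ and $y$, then the map
\begin{equation}\label{species}
D_a^{y_a\times x_a}\oplus D_b^{y_b\times x_b}\longrightarrow S^{y_b\times x_a},\qquad (f_a,f_b)\mapsto f_bs-s'f_a
\end{equation}
has kernel $\Hom(s,s')$ and cokernel $\Ext^1(s,s')$. We call $s$ \emph{rigid} if $\Ext^1(s,s)=0$.

\begin{lem}\label{ranktwo}
Suppose that each $x\in\NN^2$ is the dimension vector of a rigid representation. Then the indecomposable representations can be listed as $s_0,\dots,s_{r+1}$ so that their dimension vectors form one of the sequences
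\begin{gather*}
(1,0),(1,1),(0,1);\qquad (1,0),(1,1),(1,2),(0,1);\\
(1,0),(1,1),(2,3),(1,2),(1,3),(0,1),
\end{gather*}
possibly after interchanging the coordinates and reversing the order. Each $s_i\oplus s_{i+1}$ is rigid, and rigid representations with the same dimension vector are isomorphic.
\end{lem}
\begin{proof}
Let $\alpha,\beta,\mu$ be the $k$-dimensions of $D_a,D_b,S$. By \eqref{species}, the number $\alpha x_a^2+\beta x_b^2-\mu x_ax_b$ is the dimension of the endomorphism ring of a rigid representation, so it is positive for $x\ne0$. Taking $x=(\mu,2\alpha)$ gives $\mu^2<4\alpha\beta$. Thus the integers $\mu/\alpha$ and $\mu/\beta$ have product at most $3$, and $S$ has type $A_2$, $B_2$ or $G_2$. By \cite{DR}, the indecomposables correspond to the positive roots. They form a single zigzag in the Auslander-Reiten quiver, in the order listed, and two neighbours form a tilting module. The last claim is Lemma \ref{facts}(1) for the hereditary algebra.
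\end{proof}

\section{Charts and silting intervals}\label{sec3}

From now on $A$ is $\tau$-tilting finite. We begin with a criterion for a subcategory to be the reduction of an interval. The first part of its proof follows that of \cite[Proposition 4.9]{PZ}.

\begin{lem}\label{recognition}
Let $\X\subseteq\C$ be closed under extensions and direct summands, and suppose that it contains a silting object. Then $\X={}^{\bot}M\cap N^{\bot}$ for some $M\le N$ in $\silt\,\C$.
\end{lem}
\begin{proof}
Put $\Y=\add(\X*\I)$. Since $\E(\X,\I)=0$, we have $\I*\X\subseteq\X*\I$. Hence $\Y$ is closed under extensions.

Let $Y\in\Y$ and $W\in\C$, and suppose that there is an epimorphism $H^0Y\to H^0W$. Lift it to $Y\to W$ and add the canonical map $Y\to Y_1[1]$. The cone of $Y\to W\oplus Y_1[1]$ is isomorphic to a two-term complex with $H^0=0$, so it lies in $\I$. Therefore $W\in\Y$. This shows that $H^0\Y$ is closed under quotients and that $\Y$ is its full preimage in $\C$. By the horseshoe lemma, $H^0\Y$ is closed under extensions. Lemma \ref{facts}(2) and (3) now give $\Y=N^{\bot}$ for some $N\in\silt\,\C$.

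We claim that
\begin{equation}\label{claim}
{}^{\bot}T\cap N^{\bot}\subseteq\X\qquad\text{for every silting object }T\in\X.
\end{equation}
An object $X$ on the left is a summand of some $E$ with a triangle $X'\to E\to Q\to X'[1]$, where $X'\in\X$ and $Q\in\I$. Take $T''\to T'\to Q\to T''[1]$ as in Lemma \ref{facts}(2). The octahedral axiom gives triangles
\[X'\to E'\to T'\to X'[1],\qquad T''\to E'\to E\to T''[1].\]
The first one shows that $E'\in\X$. Since $\E(X,T'')=0$, the split monomorphism $X\to E$ lifts to $E'$. So $X\in\X$, which proves \eqref{claim}.

Any silting $T\in\X$ lies in $N^{\bot}$, so \eqref{claim} gives $N\in\X$. Applying the same argument after the duality $\Hom_A(-,A)[1]$, we find a silting object $M\in\X$ with $\X\subseteq{}^{\bot}M$. Then $M\le N$, and \eqref{claim} for $T=M$ finishes the proof.
\end{proof}

For two-term complexes $X$ and $Y$, put
\[\HH^0(X,Y)=\Hom_A(X_1,Y_1)\oplus\Hom_A(X_0,Y_0),\qquad \HH^1(X,Y)=\Hom_A(X_1,Y_0).\]
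These spaces depend only on the terms of the complexes. For composable $f=(f_1,f_0)\in\HH^0$ and $m\in\HH^1$, write $fm=f_0\circ m$ and $mf=m\circ f_1$. The map
\[\partial_{X,Y}\colon\HH^0(X,Y)\to\HH^1(X,Y),\qquad f\mapsto fd_X-d_Yf\]
satisfies the Leibniz rule. Its kernel consists of the chain maps, and its cokernel is $\E(X,Y)$.

Let $(Z_v)_{v\in V}$ be a finite family of two-term complexes with direct sum $Z$. Write $\partial=\partial_{Z,Z}$, and let $e_v\in\HH^0(Z,Z)$ be the projection onto $Z_v$. Suppose that $K\subseteq\HH^0(Z,Z)$ is a subalgebra containing all $e_v$, and that $L\subseteq\HH^1(Z,Z)$ is a $K$-subbimodule with $\partial K\subseteq L$. For $x\in\NN^V$ put $Z^x=\bigoplus_vZ_v^{x_v}$, and write $d$ for its differential. For $x,y\in\NN^V$, let $K(x,y)\subseteq\HH^0(Z^x,Z^y)$ and $L(x,y)\subseteq\HH^1(Z^x,Z^y)$ be the spaces of matrices with entries in the appropriate $e_vKe_u$ and $e_vLe_u$. We use the same matrix notation for ideals, subbimodules and quotients.

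For $m\in L(x,x)$, let $Z^x_m$ be the complex with the terms of $Z^x$ and the differential $d+m$. If $x$ is supported on $\sigma\subseteq V$, we call $Z^x_m$ a \emph{twisted complex on $\sigma$}. For $X=Z^x_m$ and $Y=Z^y_{m'}$ we have
\begin{equation}\label{twisted}
\partial_{X,Y}(f)=\partial f+fm-m'f,
\end{equation}
so $\partial_{X,Y}$ maps $K(x,y)$ to $L(x,y)$. An invertible $f\in K(x,x)$ is an isomorphism of complexes
\begin{equation}\label{transport}
Z^x_m\longrightarrow Z^x_{m^f},\qquad\text{where }m^f=(\partial f+fm)f^{-1}\in L(x,x).
\end{equation}

\begin{defn}\label{chart}
A \emph{chart} consists of data $(Z_v)_{v\in V},K,L$ as above and a simplicial complex $\Delta$ with vertex set $V$, subject to the following conditions.

(C1) The complex $\Delta$ with the vectors $g(Z_v)$ is a complete regular fan, and each algebra $e_vKe_v$ is local.

(C2) If $X=Z^x_m$ and $Y=Z^y_{m'}$ are twisted complexes on the same simplex of $\Delta$, then the inclusion
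\[\big(K(x,y)\to L(x,y)\big)\ \subseteq\ \big(\HH^0(X,Y)\to\HH^1(X,Y)\big)\]
is a quasi-isomorphism for the differential $\partial_{X,Y}$.

(C3) If $x\in\NN^V$ is supported on a simplex, then $Z^x_m$ is presilting for some $m\in L(x,x)$.
\end{defn}

Distinct vertices have distinct $g$-vectors, so the idempotents $e_v$ are pairwise non-isomorphic in $K$. Thus $K$ is basic. We write $J=\rad K$ and $K/J=\prod_vD_v$, where the $D_v$ are division algebras. For $\sigma\in\Delta$, let $\C_\sigma\subseteq\C$ consist of the objects isomorphic to twisted complexes on $\sigma$.

\begin{lem}\label{closed}
The subcategory $\C_\sigma$ is closed under extensions and direct summands.
\end{lem}
\begin{proof}
By (C2), a class in $\E(Z^x_m,Z^y_{m'})$ is represented by some $\xi\in L(x,y)$. Up to the sign of $\xi$, the middle term of the corresponding triangle is $Z^y\oplus Z^x$ twisted by $\left(\begin{smallmatrix}m'&\xi\\0&m\end{smallmatrix}\right)$.

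An idempotent endomorphism of $Z^x_m$ in $\C$ lifts to an idempotent chain map $e$, and $e\in K(x,x)$ by (C2). By the Krull-Schmidt theorem for projective $K$-modules, there is an invertible $f\in K(x,x)$ such that $fef^{-1}$ is a diagonal matrix with entries $0$ and $1$. By \eqref{transport} this matrix commutes with $d+m^f$. It also commutes with $d$, and hence with $m^f$. So its image is a twisted complex on $\sigma$.
\end{proof}

For $T\in\silt\,\C$, let $\cone(T)$ be the corresponding maximal cone of $\Sigma(A)$.

\begin{prop}\label{partition}
For each maximal simplex $\sigma$ of a chart, there are $M_\sigma\le N_\sigma$ in $\silt\,\C$ such that $\C_\sigma={}^{\bot}M_\sigma\cap N_\sigma^{\bot}$ and
\[\silt\,\C_\sigma=\silt\,[M_\sigma,N_\sigma]=\{T\in\silt\,\C\mid\cone(T)\subseteq\cone(\sigma)\}.\]
These intervals partition $\silt\,\C$, and $\cone(\sigma)$ is the union of the cones $\cone(T)$ with $T\in\silt\,\C_\sigma$.
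\end{prop}
\begin{proof}
Objects of $\C_\sigma$ have their $g$-vectors in $\cone(\sigma)$. Conversely, let $X$ be presilting with $g(X)\in\cone(\sigma)$. By regularity, $g(X)=g(Z^x)$ for some $x$ supported on $\sigma$. Then $X\in\C_\sigma$ by (C3) and Lemma \ref{facts}(1).

Let $T\in\silt\,\C$, and suppose that the interiors of $\cone(T)$ and $\cone(\sigma)$ meet. They contain a common lattice point, which is $g(X)$ for some $X$ with $\add X=\add T$. So $X\in\C_\sigma$. By Lemma \ref{closed}, all summands of $T$ lie in $\C_\sigma$, and hence $\cone(T)\subseteq\cone(\sigma)$.

Both fans are complete. It follows that each $T$ lies in exactly one $\C_\sigma$ with $\sigma$ maximal, and that $\cone(\sigma)$ is the union of the cones of the silting objects in $\C_\sigma$. In particular, $\C_\sigma$ contains a silting object. Now apply Lemmas \ref{closed} and \ref{recognition} and Theorem \ref{PZ}.
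\end{proof}

\section{Cutting silting intervals}\label{section4}

\subsection{The initial chart}

Let $I\subseteq\rad A$ be an ideal and $\overline A=A/I$. We write $\overline X=X\otimes_A\overline A$, and we identify $K_0(\proj A)$ with $K_0(\proj\overline A)$.

\begin{lem}\label{initial}
There is a chart whose fan is $\Sigma(\overline A)$.
\end{lem}
\begin{proof}
Put $\Delta=\Delta(\overline A)$. For each vertex $v$, choose a two-term complex $Z_v$ over $A$ such that $\overline{Z_v}$ is a minimal representative of $v$. Reduction modulo $I$ is surjective on $\HH^0$ and on $\HH^1$. Let $L$ be the kernel of $\HH^1(Z,Z)\to\HH^1(\overline Z,\overline Z)$, and let $K=\partial^{-1}(L)$.

The algebra $e_vKe_v$ maps onto the algebra of chain endomorphisms of $\overline{Z_v}$, with nilpotent kernel. The latter algebra is local because $\overline{Z_v}$ is minimal and indecomposable. Together with Lemma \ref{facts}(3), this gives (C1).

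Let $X=Z^x_m$ and $Y=Z^y_{m'}$ be twisted complexes on a simplex. Modulo $I$ the twists vanish. The induced map
\[\HH^0(X,Y)/K(x,y)\to\HH^1(X,Y)/L(x,y)\]
is therefore injective, by the definition of $K$. Its cokernel is $\E(\overline{Z^x},\overline{Z^y})=0$. This gives (C2).

Let $x$ be supported on a simplex. Since $\Sigma(A)$ is complete and regular, there is a minimal presilting complex $X$ over $A$ with $g(X)=g(Z^x)$. The complex $\overline X$ is minimal. It is presilting because $\E(\overline X,\overline X)$ is a quotient of $\E(X,X)$. By Lemma \ref{facts}(1) and minimality, $\overline X$ and $\overline{Z^x}$ are isomorphic as complexes. As $I$ is nilpotent, this isomorphism lifts to isomorphisms between the terms of $X$ and of $Z^x$. They identify $X$ with $Z^x_m$ for some $m\in L(x,x)$, which gives (C3).
\end{proof}

\subsection{One step of the reduction}

\begin{prop}\label{step}
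Given a chart with $L\ne0$, there is a second chart such that one of the following holds.

{\rm(1)} It has the same fan and a bimodule of smaller dimension.

{\rm(2)} Its fan is obtained from the given fan by one, two or four edge subdivisions.
\end{prop}
\begin{proof}
Choose a maximal proper $K$-subbimodule $L'\subset L$ and put $S=L/L'$. Since $S$ is simple and $J$ is nilpotent, we have $JS=SJ=0$. The idempotents $e_v$ are central in $K/J$, so $S=e_bSe_a$ for a unique pair of vertices $(a,b)$, possibly equal. In this proof a bar denotes a class modulo $L'$ or modulo $J$.

Let $\delta\colon K\to S$ be the derivation $f\mapsto\overline{\partial f}$, and let $K'=\ker\delta$. Then $K'$ is a subalgebra containing all $e_v$, the space $L'$ is a $K'$-bimodule, and $\partial K'\subseteq L'$. Each $e_vK'e_v$ is a subalgebra of a finite dimensional local algebra, so it is local. The pair $(K',L')$ differs from $(K,L)$ only in the component $e_b(-)e_a$. There are three cases.

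\smallskip
\emph{Case 1: $\{a,b\}$ is not a simplex.} Conditions (C2) and (C3) do not involve the component $e_b(-)e_a$. Replacing $(K,L)$ by $(K',L')$ gives a chart as in (1).

\smallskip
\emph{Case 2: $\{a,b\}$ is a simplex and $\delta(J)\ne0$.} Since $J$ annihilates $S$, the restriction $\delta|_J$ is a bimodule map. Hence $\delta(J)=S$. We again replace $(K,L)$ by $(K',L')$.

If the twists $m$ and $m'$ have entries in $L'$, then by \eqref{twisted} the map induced by $\partial_{X,Y}$ from $K(x,y)/K'(x,y)$ to $L(x,y)/L'(x,y)$ is $\delta$, applied to each entry. It is bijective, so (C2) is preserved.

Let $Z^x_m$ be presilting. Choose $j\in J(x,x)$ with $\delta(j)=-\overline m$, and put $f=1+j$. Then $f$ is invertible and $\overline{m^f}=\delta(j)+\overline m=0$. By \eqref{transport}, (C3) is preserved. So we obtain a chart as in (1).

\smallskip
\emph{Case 3: $\{a,b\}$ is a simplex and $\delta(J)=0$.} Now $\delta$ factors through $K/J$. If $Z^x_m$ is a presilting twisted complex on a simplex, then $\partial_{X,X}$ maps $K(x,x)$ onto $L(x,x)$ for $X=Z^x_m$, by (C2). Thus
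\begin{equation}\label{onto}
(K/J)(x,x)\to S(x,x),\qquad \overline f\mapsto\delta(\overline f)+\overline f\,\overline m-\overline m\,\overline f
\end{equation}
is surjective. Suppose that $a=b$. By (C3) for the unit vector at $a$, we get a surjection $D_a\to S$ that sends $1$ to $0$. This is impossible, since $\dim_kS\ge\dim_kD_a$. Hence $a\ne b$. Then $e_bKe_a\subseteq J$, and so $\delta=0$.

For any $m\in L(x,x)$, the class $\overline m\in S^{x_b\times x_a}$ is a representation of the bimodule $S$. Modulo $L'$, the map \eqref{twisted} is the surjection $f\mapsto(\overline f_a,\overline f_b)$ followed by \eqref{species}. By \eqref{onto}, $\overline m$ is rigid whenever $Z^x_m$ is a presilting twisted complex on a simplex. So (C3) for the edge $\{a,b\}$ shows that Lemma \ref{ranktwo} applies. Let $s_0,\dots,s_{r+1}$ be the indecomposable representations. Let $x_0,\dots,x_{r+1}$ be their dimension vectors, viewed in $\NN^V$, with $x_0$ and $x_{r+1}$ the unit vectors at $a$ and $b$.

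We construct the new chart. Put $v_0=a$ and $v_{r+1}=b$, and add new vertices $v_1,\dots,v_r$. For $1\le i\le r$, choose $m_i\in L(x_i,x_i)$ with $\overline{m_i}=s_i$, and put $Z_{v_i}=Z^{x_i}_{m_i}$. The simplices of $\Delta^+$ are the simplices of $\Delta$ that do not contain $\{a,b\}$, and the subsets of the sets
\[\{v_i,v_{i+1}\}\cup\rho,\qquad 0\le i\le r,\quad \rho\in\lk_\Delta\{a,b\}.\]
The lists in Lemma \ref{ranktwo} show that the new fan arises by $r\in\{1,2,4\}$ edge subdivisions. For the longest list, one inserts $(1,1)$, $(1,2)$, $(1,3)$ and $(2,3)$ in this order.

Let $V^+$ be the new vertex set. For $y\in\NN^{V^+}$, the direct sum $\bigoplus_vZ_v^{y_v}$ has the form $Z^x_{m_y}$. Here $x\in\NN^V$, and $m_y\in L(x,x)$ is block diagonal with blocks $m_i$ and $0$. If $y'$ corresponds to $x'$ in the same way, we set
\[L^+(y,y')=L'(x,x'),\qquad K^+(y,y')=\{f\in K(x,x')\mid\partial f+fm_y-m_{y'}f\in L'(x,x')\}.\]
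These conditions can be checked block by block. By the Leibniz rule, they define an algebra $K^+$ and a $K^+$-bimodule $L^+$, and the differential of the new family maps $K^+$ to $L^+$.

We check (C1). At an old vertex the algebra is unchanged. At a new vertex $v_i$, it maps to the local algebra $\End(s_i)$ with kernel contained in $J(x_i,x_i)$. So it has no nontrivial idempotents, and it is local.

Now fix $\sigma^+\in\Delta^+$. There are $\sigma\in\Delta$ and an index $i$ with the following property: if $y$ is supported on $\sigma^+$, then the corresponding $x$ is supported on $\sigma$, and $\overline{m_y}\in\add(s_i\oplus s_{i+1})$. The new twisted complexes on $\sigma^+$ are the old twisted complexes $Z^x_m$ with $\overline m=\overline{m_y}$.

We check (C2). Let $X$ and $Y$ be two such complexes, belonging to $y$ and $y'$. The map $K(x,x')\to S(x,x')$ induced by $\partial_{X,Y}$ has kernel $K^+(y,y')$. Its cokernel is $\Ext^1(\overline{m_y},\overline{m_{y'}})$, which vanishes because $s_i\oplus s_{i+1}$ is rigid. Hence the inclusion of $K^+(y,y')\to L^+(y,y')$ in $K(x,x')\to L(x,x')$ is a quasi-isomorphism. Now use (C2) for $\sigma$.

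We check (C3). Given $y$ supported on $\sigma^+$, choose a presilting complex $Z^x_m$ by (C3) for $\sigma$. The representations $\overline m$ and $\overline{m_y}$ are rigid and have the same dimension vector, so they are isomorphic. Extend an isomorphism by the identity at the other vertices, and lift it to an invertible $f\in K(x,x)$. Since $\delta=0$, we have $\overline{m^f}=\overline f\,\overline m\,\overline f{}^{-1}=\overline{m_y}$. By \eqref{transport}, $Z^x_{m^f}$ is a presilting twisted complex for the new chart. Thus we have a chart as in (2).
\end{proof}

\subsection{Reduction implies subdivision}

\begin{thm}\label{main}
Let $A$ be a $\tau$-tilting finite algebra over a field, and let $I\subseteq\rad A$ be an ideal. Then $\Sigma(A)$ is obtained from $\Sigma(A/I)$ by finitely many edge subdivisions. In particular, $\Sigma(A)$ is obtained in this way from the fan of coordinate orthants, and $\Delta(A)$ from the boundary of the $n$-dimensional cross-polytope.
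\end{thm}
\begin{proof}
Start with the chart of Lemma \ref{initial}, and apply Proposition \ref{step} as long as $L\ne0$. By Proposition \ref{partition}, every chart partitions the finite set $\silt\,\C$ into nonempty intervals, one for each maximal simplex. A step of type (2) increases the number of intervals, and a step of type (1) keeps it. So only finitely many steps are of type (2). A step of type (1) lowers $\dim_kL$, so there is no infinite run of them. Hence we reach a chart with $L=0$.

Let $\sigma$ be a maximal simplex of this chart. By (C3), the object $\bigoplus_{v\in\sigma}Z_v$ is presilting, and $\C_\sigma$ is its additive closure. So the interval $\silt\,\C_\sigma$ has a single element $T$, and $\cone(\sigma)=\cone(T)$ by Proposition \ref{partition}. Thus the fan of the last chart is $\Sigma(A)$.

For $I=\rad A$, the algebra $A/I$ is semisimple and $\Sigma(A/I)$ is the fan of coordinate orthants.
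\end{proof}

An edge subdivision of a regular fan corresponds to blowing up the orbit closure attached to that edge (see \cite[Section 3.3]{CLS}). So we have the following consequence, which also recovers the polytopality of $\Sigma(A)$.

\begin{cor}
The toric variety of $\Sigma(A)$ is obtained from $(\mathbb{P}^1)^n$ by a sequence of blow-ups along smooth torus-invariant subvarieties of codimension two.
\end{cor}

\begin{exam}
The order of the subdivisions matters. Let $A$ be the path algebra of linear type $A_3$, with indecomposable projectives $P_1\subset P_2\subset P_3$, and let $I=\rad A$. The bimodule $L$ is spanned by the three inclusions. The inclusion $P_1\to P_3$ factors through the other two, so it vanishes in every simple quotient of $L$. One obtains $\Sigma(A)$ by subdividing $\{P_2[1],P_3\}$, $\{P_1[1],P_2\}$ and $\{P_1[1],P_3\}$ in this order. Subdividing $\{P_1[1],P_3\}$ first would create a cone spanned by $[P_3]-[P_1]$ and $-[P_2]$, which is not a union of cones of $\Sigma(A)$.
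\end{exam}

\section{\texorpdfstring{$\gamma$}{gamma}-vectors of \texorpdfstring{$\tau$}{tau}-tilting complexes}\label{sec5}

For a simplicial sphere $\Delta$ of dimension $n-1$, the polynomials $h_\Delta$ and $\gamma_\Delta(z)=\sum_i\gamma_i(\Delta)z^i$ are defined by
\[h_\Delta(t)=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{n-|\sigma|}=(1+t)^n\,\gamma_\Delta\!\left(\frac{t}{(1+t)^2}\right).\]
Suspension does not change $\gamma_\Delta$. Let $\mathcal S$ be the class of complexes obtained from the boundary of a cross-polytope by edge subdivisions. We include the complex $\{\emptyset\}$. The next lemma is known (\cite{Gal}, \cite{Vol}), and we recall its short proof.

\begin{lem}\label{class}
The class $\mathcal S$ is closed under links, and its members have nonnegative $\gamma$-vectors. If $\Delta'$ is the subdivision of $\Delta\in\mathcal S$ at an edge $\{a,b\}$, then
\begin{equation}\label{recursion}
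\gamma_{\Delta'}(z)=\gamma_\Delta(z)+z\,\gamma_{\lk_\Delta\{a,b\}}(z).
\end{equation}
\end{lem}
\begin{proof}
Let $u$ be the new vertex. Each face $\{a,b\}\cup\rho$ is replaced by the three faces $\{u\}\cup\rho$, $\{a,u\}\cup\rho$ and $\{u,b\}\cup\rho$. Since $t(1-t)+2t^2-t^2=t$, we get $h_{\Delta'}=h_\Delta+t\,h_{\lk_\Delta\{a,b\}}$. This is \eqref{recursion}.

For the other claims, use induction on the number of vertices. They are clear for cross-polytopes, where $\gamma=1$. The link of $u$ in $\Delta'$ is the suspension of $\lk_\Delta\{a,b\}$, and $\mathcal S$ is closed under suspension. The link in $\Delta'$ of any other vertex is isomorphic to its link in $\Delta$, or to an edge subdivision of that link. So all vertex links of $\Delta'$ lie in $\mathcal S$, and by iteration all links do. Nonnegativity follows from \eqref{recursion}.
\end{proof}

\begin{thm}\cite{AV}\label{AV}
For each $\Delta\in\mathcal S$ there is a flag simplicial complex that has, for every $i$, exactly $\gamma_i(\Delta)$ faces with $i$ vertices.
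\end{thm}

\begin{thm}\label{gamma}
Let $A$ be a $\tau$-tilting finite algebra over a field.

{\rm(1)} $\gamma_i(\Delta(A))\ge0$ for all $i$.

{\rm(2)} The $\gamma$-vector of $\Delta(A)$ is the $f$-vector of a flag simplicial complex.

{\rm(3)} $\gamma_i(\Delta(A/I))\le\gamma_i(\Delta(A))$ for every proper ideal $I$ and every $i$.
\end{thm}\begin{proof}
By Theorem \ref{main}, $\Delta(A)\in\mathcal S$. So (1) follows from Lemma \ref{class}, and (2) follows from Theorem \ref{AV}.

For (3), put $I'=I\cap\rad A$. The algebra $A/I'$ is the fibre product of $A/I$ and $A/\rad A$ over $A/(I+\rad A)$. Hence it is the product of $A/I$ with a semisimple algebra. So $\Delta(A/I')$ is an iterated suspension of $\Delta(A/I)$ and has the same $\gamma$-vector. By Theorem \ref{main}, $\Delta(A/I')$ lies in $\mathcal S$, and $\Delta(A)$ is obtained from it by edge subdivisions. By Lemma \ref{class}, each of them adds a polynomial with nonnegative coefficients to $\gamma$.
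\end{proof}

By \cite{AHIKM1} (see also \cite{Asai}), the coefficient of $t^i$ in $h_{\Delta(A)}$ has two descriptions. It is the number of elements of $\silt\,\C$ that cover exactly $i$ elements. It is also the number of \emph{semibricks} of size $i$, that is, of sets of $i$ pairwise Hom-orthogonal bricks up to isomorphism.

\begin{cor}
Let $A$ be $\tau$-tilting finite with $n$ simple modules and $b$ bricks. Then the number $c$ of basic support $\tau$-tilting modules satisfies
\[2^n+(b-n)\,2^{n-2}\ \le\ c\ \le\ \sum_{0\le i\le n/2}\binom{b-n}{i}2^{n-2i}.\]
\end{cor}
\begin{proof}
We have $c=h_{\Delta(A)}(1)=\sum_i\gamma_i2^{n-2i}$, with $\gamma_0=1$ and $\gamma_1=b-n$. Theorem \ref{gamma} gives $0\le\gamma_i\le\binom{\gamma_1}{i}$.
\end{proof}

\section{Mutation intervals and examples}\label{sec6}

Interval reduction also carries Theorem \ref{gamma} beyond module categories. Let $\mathcal D$ be a $k$-linear, Hom-finite, Krull-Schmidt extriangulated category. Let $\mathcal N$ be a silting subcategory and let $0\ne X\in\mathcal N$. Write $\mathcal N_X$ for the additive closure of the indecomposables of $\mathcal N$ that are not summands of $X$. Assume that the left mutation $\mu^L_X(\mathcal N)$ of $\mathcal N$ with respect to $\mathcal N_X$ exists (see \cite[Section 5]{PZ}).

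\begin{cor}
Suppose that the interval $P=\silt\,[\mu^L_X(\mathcal N),\mathcal N]$ is finite. Let $n$ be the number of non-isomorphic indecomposable summands of $X$. For $T\in P$, let $d(T)$ be the number of elements of $P$ covered by $T$. Then
\[\sum_{T\in P}t^{d(T)}=\sum_{0\le i\le n/2}\gamma_i\,t^i(1+t)^{n-2i},\]
where $(\gamma_i)$ is the $f$-vector of a flag simplicial complex.
\end{cor}
\begin{proof}
We may assume that $X$ is basic. Put $B=\End_{\mathcal D}(X)/[\mathcal N_X](X,X)$. This algebra has $n$ simple modules. By \cite[Corollary 5.11]{PZ} and its proof, $P$ is isomorphic to the poset of basic support $\tau$-tilting $B$-modules. So $B$ is $\tau$-tilting finite, and the left side is $h_{\Delta(B)}(t)$. Apply Theorem \ref{gamma}.
\end{proof}

\begin{exam}
Theorems \ref{main} and \ref{gamma} apply to the following spheres, with no case analysis.

(1) The cluster complex of any finite crystallographic type. Take for $A$ a hereditary algebra of that type.

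(2) The Coxeter complex of any Weyl group, including types $E_6$, $E_7$, $E_8$ and $F_4$. Take for $A$ a preprojective algebra, in the generalized sense if the type is not simply laced (\cite{Miz}, \cite{AHIKM1}).

(3) The complex of rigid objects in a Hom-finite Krull-Schmidt $2$-Calabi-Yau triangulated category that has a cluster tilting object $T$ and only finitely many indecomposable rigid objects. Take $A=\End(T)$ \cite{AIR}.

(4) The $\tau$-tilting complex of any algebra of finite representation type.
\end{exam}

\begin{rem}
Theorem \ref{main} also restricts which flag spheres can be $\tau$-tilting complexes. In each nontrivial member of $\mathcal S$, some vertex has a link that is a suspension. So, for example, the boundary of the icosahedron is not $\Delta(A)$ for any algebra $A$. For the same reason, our argument does not settle the three conjectures for arbitrary flag spheres.
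\end{rem}

\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem{AT} T. Adachi and M. Tsukamoto, \emph{Hereditary cotorsion pairs and silting subcategories in extriangulated categories}, J. Algebra 594 (2022), 109--137.

\bibitem{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012), 633--668.

\bibitem{AV} N. Aisbett and V. Volodin, \emph{Geometric realization of $\gamma$-vectors of subdivided cross polytopes}, Electron. J. Combin. 27 (2020), no. 2.

\bibitem{AHIKM1} T. Aoki, A. Higashitani, O. Iyama, R. Kase and Y. Mizuno, \emph{Fans and polytopes in tilting theory I: Foundations}, arXiv:2203.15213.

\bibitem{AHIKM2} T. Aoki, A. Higashitani, O. Iyama, R. Kase and Y. Mizuno, \emph{Fans and polytopes in tilting theory II: $g$-fans of rank 2}, arXiv:2301.01498.

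\bibitem{Asai} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. (2020), 4993--5054.

\bibitem{BV} V. M. Buchstaber and V. D. Volodin, \emph{Combinatorial 2-truncated cubes and applications}, in: Associahedra, Tamari lattices and related structures, Progr. Math. 299, Birkh\"auser, 2012, 161--186.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{CB} W. Crawley-Boevey, \emph{Matrix problems and Drozd's theorem}, in: Topics in algebra, Banach Center Publ. 26, Part 1, 1990, 199--222.

\bibitem{DO} M. Davis and B. Okun, \emph{Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups}, Geom. Topol. 5 (2001), 7--74.

\bibitem{DIJ} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem{DR} V. Dlab and C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 6 (1976), no. 173.

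\bibitem{Fei} J. Fei, \emph{Combinatorics of $F$-polynomials}, Int. Math. Res. Not. (2023), 7578--7615.

\bibitem{Gal} \'S. R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005), 269--284.

\bibitem{Gor} M. Gorsky, \emph{Proof of Gal's conjecture for the $D$ series of generalized associahedra}, Russian Math. Surveys 65 (2010), no. 6.

\bibitem{GNP} M. Gorsky, H. Nakaoka and Y. Palu, \emph{Hereditary extriangulated categories: silting objects, mutation, negative extensions}, arXiv:2303.07134.

\bibitem{Jasso} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.

\bibitem{Karu} K. Karu, \emph{The $cd$-index of fans and posets}, Compos. Math. 142 (2006), 701--718.

\bibitem{KV} B. Keller and D. Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A 40 (1988), 239--253.

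\bibitem{KR} M. M. Kleiner and A. V. Roiter, \emph{Representations of differential graded categories}, in: Lecture Notes in Math. 488, Springer, 1975, 316--339.

\bibitem{LR} N. C. Leung and V. Reiner, \emph{The signature of a toric variety}, Duke Math. J. 111 (2002), 253--286.

\bibitem{McC} T. McConville, \emph{Lattice structure of Grid-Tamari orders}, J. Combin. Theory Ser. A 148 (2017), 27--56.

\bibitem{Miz} Y. Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. 277 (2014), 665--690.

\bibitem{NP} H. Nakaoka and Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

\bibitem{NePe} E. Nevo and T. K. Petersen, \emph{On $\gamma$-vectors satisfying the Kruskal-Katona inequalities}, Discrete Comput. Geom. 45 (2011), 503--521.

\bibitem{PZ} J. Pan and B. Zhu, \emph{Silting interval reduction and 0-Auslander extriangulated categories}, arXiv preprint, 2024.

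\bibitem{PRW} A. Postnikov, V. Reiner and L. Williams, \emph{Faces of generalized permutohedra}, Doc. Math. 13 (2008), 207--273.

\bibitem{Ringel} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976), 269--302.

\bibitem{Stem} J. R. Stembridge, \emph{Coxeter cones and their $h$-vectors}, Adv. Math. 217 (2008), 1935--1961.

\bibitem{Vol} V. D. Volodin, \emph{Cubical realizations of flag nestohedra and a proof of Gal's conjecture for them}, Russian Math. Surveys 65 (2010), no. 1.

\end{thebibliography}

\end{document}
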